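\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cl}{\mathfrak{C}}
\newcommand{\OO}{\mathcal{O}}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title[Special Units]{Real Gauss Sums, Special Units and the Structure of Class Groups}
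\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a real abelian field $k$ and a prime $p\nmid 2[k:\Q]$. Rubin's special units are the units of $k$ to which Thaine's method applies, and their index is known to bound the exponent of the class group. We prove that at $p$ they are exactly the cyclotomic units, so that their index is the order of the class group. This answers a question of All and disproves Seo's conjecture on truncated Euler systems. In place of that conjecture we construct a canonical filtration of the units modulo the cyclotomic units whose graded module is isomorphic, at $p$, to the class group. The index formula and the filtration hold over any base field for characters of unit rank one, and the formula extends to ray classes. We also show that special units have finite index in the units for every abelian extension of number fields.
\end{abstract}

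\maketitle

\section{Introduction}

Throughout, $k/k_0$ is a finite abelian extension of number fields with group $G$. The case to keep in mind is that $k_0=\Q$ and $k$ is real, and we then write $C$ for Sinnott's group of cyclotomic units. Let $E$ be the unit group of $k$ and $w_k$ the number of roots of unity in $k$. For a non-zero $G$-stable ideal $\mf a$ of $k$, let $\Cl(\mf a)$ be the ray class group modulo $\mf a$, and put $\Cl=\Cl(1)$.

Suppose that the prime $\mf l$ of $k_0$ splits completely in $k$. An \emph{auxiliary field} at $\mf l$ is a compositum $L=kF$, where $F/k_0$ is cyclic, totally and tamely ramified at $\mf l$, and unramified at all other finite primes. We put $m=[L:k]$, which divides $N\mf l-1$, and we let $\tau$ generate $\Gal(L/k)$. Over $\Q$, the auxiliary fields at $\ell$ are the fields between $k$ and $k(\zeta_\ell)$.

\begin{defin}\label{special}
Let $\mf l$ be prime to $\mf a$. A unit $\varsigma\in E$ is \emph{$\mf a$-special at $L$} if there is an $\alpha\in L^\times$ prime to $\mf a$ such that $\epsilon=\alpha^{1-\tau}$ is a unit,
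\begin{equation}\label{cong}
\epsilon\equiv\varsigma^{(N\mf l-1)/m}\quad\text{modulo every prime of $L$ above $\mf l$,}
\end{equation}
and $(N_{L/k}\alpha)$ is trivial in $\Cl(\mf a)$. The group $\mc S(\mf a)$ consists of the units that are $\mf a$-special at every auxiliary field, for all but finitely many $\mf l$. We put $\mc S=\mc S(1)$.
\end{defin}

The numbers $\alpha$ are the real Gauss sums of Thaine's method \cite{Thaine}. Special units were introduced by Rubin \cite{Rubin}, and the version with a modulus by All \cite{All}. Remark~\ref{compare} compares their conventions with ours.

Let $p\nmid |G|$, let $\rho$ be an irreducible character of $G$ over $\Q_p$, and let $e_\rho$ be its idempotent. The ring $\OO=e_\rho\Z_p[G]$ is a discrete valuation ring with uniformizer $p$. For a $G$-module $X$ we put $X_\rho=e_\rho(X\otimes\Z_p)$, and we write this module additively. Let
\[
\Cl_\rho\simeq\bigoplus_{i=1}^r\OO/p^{h_i},\qquad h_1\ge\dots\ge h_r\ge1,\qquad h=h_1+\dots+h_r,
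\]
and put $h_i=0$ for $i>r$. When $k$ is real abelian and $p$ is odd, it is known that
\begin{equation}\label{range}
p^hE_\rho=C_\rho\subseteq\mc S_\rho\subseteq p^{h_1}E_\rho .
\end{equation}
The equality is the Gras Conjecture \cite{Gras77}, which follows from the theorem of Mazur and Wiles \cite{MW} by \cite{Greenberg}. The last inclusion is the annihilation theorem of Thaine and Rubin.

Where in the range \eqref{range} does $\mc S_\rho$ lie? Thaine works with one auxiliary prime at a time and bounds the exponent of the class group. Kolyvagin \cite{Kolyvagin} works with products of many primes and bounds its order. This suggests that $\mc S_\rho$ lies at the right-hand end, and All ends his paper by asking whether $E/\mc S(\mf a)$ reflects an exponent \cite[Remark 4.8]{All}. We show that $\mc S_\rho$ always lies at the left-hand end.

\begin{thm}\label{main}
If $k$ is a real abelian field and $p\nmid 2[k:\Q]$, then
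\[ \mc S\otimes\Z_p=C\otimes\Z_p .\]
\end{thm}

Thus cyclotomic units are characterized by congruences at single auxiliary primes. The known characterization, Coleman's conjecture as proved in \cite{BBDS}, starts from a complete Euler system. We deduce Theorem~\ref{main} from a result over an arbitrary base field, in which no explicit units appear.

\begin{thm}\label{general}
The group $\mc S(\mf a)$ has finite index in $E$. Suppose that $p\nmid w_k|G|$ and $\rho\ne1$, and let $p^t$ be the exponent of $\Cl(\mf a)_\rho$. Then
\[ p^{\max(h,t)}E_\rho\subseteq\mc S(\mf a)_\rho\subseteq p^tE_\rho .\]
If $E_\rho$ has rank one over $\OO$, then $\mc S(\mf a)_\rho=p^{\max(h,t)}E_\rho$.
\end{thm}

In rank one, then, $\mf a$-special units measure the exponent of the ray class group together with the \emph{order} of the class group. The rank condition holds for every $\rho\ne1$ if $k$ is real abelian or $k_0$ is imaginary quadratic. The examples of special units in \cite{Rubin} come from cyclotomic units, elliptic units and Stark's conjecture, whereas Theorem~\ref{general} produces them unconditionally.

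The modules $(E/C)_\rho$ and $\Cl_\rho$ have the same order, but the first is cyclic and the second need not be. To account for this, Seo \cite{Seo1,Seo2} considered Euler systems of units that are defined only on products of at most $j$ auxiliary primes. Their initial terms form a filtration $E=S^0\supseteq S^1\supseteq\dots\supseteq C$, and he conjectured that its graded module is the class group. The initial term of a system of depth one is special. So by Theorem~\ref{main} the $\rho$-part of this filtration has at most one non-zero step, and \emph{the conjecture fails whenever $\Cl_\rho$ is not cyclic}. An example is $p=3$ and $k=\Q(\sqrt{32009})$, whose class group is well known to be $(\Z/3)^2$.

There is nevertheless a filtration with the desired property. For $j\ge1$, call $\varsigma\in E$ \emph{special to order $j$ at $L$} if \eqref{cong} holds for some $\epsilon\in L^\times$ of norm one whose ideal has the form $\mf B^{(\tau-1)^{j+1}}$. Let $\mc F^j$ consist of the units that have this property at every auxiliary field, for all but finitely many $\mf l$. Then
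\[ E=\mc F^0\supseteq\mc F^1\supseteq\mc F^2\supseteq\dots\supseteq\mc S. \]

\begin{thm}\label{filtration}
If $p\nmid w_k|G|$, $\rho\neq1$ and $E_\rho$ has rank one, then $\mc F^j_\rho=p^{h_1+\dots+h_j}E_\rho$ for all $j$. In particular, if $k$ is real abelian and $p\nmid2[k:\Q]$, then the $\mc F^j$ filter $(E/C)\otimes\Z_p$, and there is an isomorphism of $\Z_p[G]$-modules
\[ \bigoplus_{j\ge0}(\mc F^j/\mc F^{j+1})\otimes\Z_p\simeq\Cl\otimes\Z_p .\]
\end{thm}

The factorization of a real Gauss sum gives a relation in the class group $\Cl_L$ of $L$. Thaine takes its norm to $k$, where only the exponent of $\Cl$ can be detected. We keep the relation in $L$, and we arrange that a ramified prime has the largest possible order there.

\begin{thm}\label{key}
Keep the hypotheses of Theorem~\ref{filtration}, and let $n\ge\max(2h,1)$. For a set of primes $\mf l$ of positive density there is an auxiliary field $L$ of degree $p^n$ over $k$ such that $M=(\Cl_L)_\rho$ has the following properties.
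\begin{enumerate}[\upshape (i)]
\item The norm induces $M/(\tau-1)M\simeq\Cl_\rho$, and $\Cl_\rho$ capitulates in $L$.
\item The submodule of $M$ fixed by $\tau$ is isomorphic to $\OO/p^h$, and it is generated by the class of a prime above $\mf l$.
\end{enumerate}
\end{thm}

Over $\Q$, this exhibits $(E/C)_\rho$ and $\Cl_\rho$ as the invariants and the coinvariants of one finite module.

The closest earlier work is that of Gras \cite{Gras22}. He conjectured that the $p$-class group of a totally real field $k$ capitulates in $k(\zeta_\ell)$ for infinitely many $\ell$. Using Chevalley's theory of ambiguous classes, he showed that capitulation for an inert $\ell$ implies the Gras Conjecture. The last step in the proof of Theorem~\ref{key} adapts his argument to split primes. The step before it prescribes $M/(\tau-1)^2M$ by a Frobenius condition on $\mf l$. It rests on an idea going back to R\'edei \cite{Redei}, that reciprocity governs extensions of nilpotency class two. Neither Euler systems nor the Main Conjecture are used. We do not determine $\mc S$ at the primes dividing $w_k|G|$, nor in general when $E_\rho$ has rank greater than one.

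\section{Preliminaries}

Fix an auxiliary field $L=kF$ at a prime $\mf l$ that is prime to $\mf a$. We use the notation
\begin{align*}
H&=\Gal(L/k)=\langle\tau\rangle,\qquad T=\tau-1,\\
\lambda&=\text{a prime of $k$ above $\mf l$},\\
\mc L&=\text{the prime of $L$ above $\lambda$},\\
\jmath&=\text{the extension map $\Cl\to\Cl_L$}.
\end{align*}
Comparing ramification at $\mf l$ gives $\Gal(L/k_0)=G\times H$. The fractional ideals of $L$ fixed by $H$ are the products $\mc L^\theta\mf b$, where $\theta\in\Z[G]$ and $\mf b$ comes from $k$. Class groups are written additively.

Let $\pi\in F$ be a uniformizer at $\mf l$. The residue $\xi$ of $\pi^{1-\tau}$ has order $m$ in the residue field $\mathbb F_{\mf l}$. Suppose that $\mf l$ splits completely in an extension of $k_0$, and let $\mf P$ be a prime of that extension above $\mf l$. For a $\mf P$-unit $x$, define $\ind_{\mf P}(x)\in\Z/m$ by
\[ x^{(N\mf l-1)/m}\equiv\xi^{\ind_{\mf P}(x)}\pmod{\mf P}. \]
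For an automorphism $g$ over $k_0$ we have $\ind_{g\mf P}(x)=\ind_{\mf P}(g^{-1}x)$. Hence
\[ \phi(x)=\sum_{\sigma\in G}\ind_{\sigma\lambda}(x)\,\sigma\in(\Z/m)[G] \]
defines a $G$-module map on the elements of $k^\times$ prime to $\mf l$. The next lemma is the factorization of real Gauss sums used in \cite{Thaine,Rubin,All}, read in both directions.

\begin{lemma}\label{gauss}
Let $\varsigma\in E$, and let $\theta\in\Z[G]$ lift $\phi(\varsigma)$.
\begin{enumerate}[\upshape (i)]
\item The unit $\varsigma$ is $\mf a$-special at $L$ if and only if, for some ideal $\mf b$ of $k$ prime to $\mf a$,
\[ (\theta[\mc L],\theta[\lambda])+(\jmath[\mf b],m[\mf b])=0\quad\text{in }\Cl_L\oplus\Cl(\mf a). \]
\item It is special to order $j$ at $L$ if and only if $\theta[\mc L]\in T^j\Cl_L+\jmath\Cl$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\mc L^m=\lambda$, neither condition depends on the lift $\theta$. The element $\pi$ is a uniformizer at each $\sigma\mc L$, and $\tau$ acts trivially on the residue field there. So for every $\alpha\in L^\times$,
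\[ \alpha^{1-\tau}\equiv\xi^{\ord_{\sigma\mc L}(\alpha)}\pmod{\sigma\mc L}. \]
Thus $\epsilon=\alpha^{1-\tau}$ satisfies \eqref{cong} exactly when $\sum_\sigma\ord_{\sigma\mc L}(\alpha)\sigma$ lifts $\phi(\varsigma)$.

Now $\epsilon$ is a unit if and only if $(\alpha)$ has the form $\mc L^{\theta'}\mf b$, and then $(N_{L/k}\alpha)=\lambda^{\theta'}\mf b^m$. This gives (i). Every $\epsilon$ of norm one has the form $\alpha^{1-\tau}$, and $(\epsilon)=\mf B^{T^{j+1}}$ if and only if $(\alpha)\mf B^{T^j}$ has the form $\mc L^{\theta'}\mf b$. As $\mf B^{T^j}$ is prime to $\mf l$, this gives (ii).
\end{proof}

Each condition therefore defines the kernel of a $G$-module map on $E$. Changing $\tau$ multiplies $\phi$ by a unit of $\Z/m$, so the kernels do not depend on $\tau$.

Let $\Omega/k$ be a finite Galois extension that contains $L$ and is unramified over $L$. The inertia group of a prime $\mf P$ of $\Omega$ above $\mf l$ maps isomorphically onto $H$. Let $\tau_{\mf P}$ be its element that lifts $\tau$. We shall use Artin reciprocity in the following form.

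\begin{lemma}\label{recip}
There is a $u\in(\Z/m)^\times$, depending only on $F$ and $\tau$, with the following property. Let $k\subseteq Y\subseteq\Omega$ with $\mf l$ completely split in $Y$, and let $\chi:\Gal(\Omega/Y)\to\Q/\Z$ be a character. If $w\in Y^\times$ is totally positive and prime to $\mf l$, then
\[ \sum_{\mf Q\nmid\mf l}\ord_{\mf Q}(w)\,\chi(\Fr_{\mf Q})=u\sum_{\mf Q\mid\mf l}\ind_{\mf Q}(w)\,\chi(\tau_{\mf Q}). \]
Here $\mf Q$ runs over primes of $Y$, and $\Fr_{\mf Q}$ and $\tau_{\mf Q}$ are taken at any prime of $\Omega$ above $\mf Q$.
\end{lemma}

\begin{proof}
On the units of $k_{0,\mf l}$, the norm residue symbol of $F$ and the map $\ind$ both induce surjections from the cyclic group $\mathbb F_{\mf l}^\times$ onto a group of order $m$. So the symbol of $x$ is $\tau^{-u\ind(x)}$ for a fixed unit $u$. If $\mf Q\mid\mf l$, then $Y_{\mf Q}=k_{0,\mf l}$. The local symbol of $w$ at $\mf Q$ lies in the inertia group, and is therefore $\tau_{\mf Q}^{-u\ind_{\mf Q}(w)}$. The other finite primes are unramified, and the infinite places contribute nothing. Now apply the product formula.
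\end{proof}

Let $\mc G$ be the Galois group over $k$ of the largest abelian extension of $k$ inside the Hilbert class field of $L$. Since $H$ is cyclic, there is an exact sequence of $G$-modules
\begin{equation}\label{genusseq}
0\to\Cl_L/T\Cl_L\to\mc G\to H\to0 .
\end{equation}

\begin{lemma}\label{genus}
There is a $G$-module map $(\Z/m)[G]/2\phi(E)\to\mc G$ whose cokernel is a quotient of the narrow class group of $k$. If $p\nmid2|G|$, $\rho\ne1$ and $M=(\Cl_L)_\rho$, then there is an exact sequence
\[ (\OO/m)/\phi(E_\rho)\to M/TM\xrightarrow{N_{L/k}}\Cl_\rho\to0 .\]
\end{lemma}

\begin{proof}
Send $\sigma$ to $\tau_{\sigma\lambda}$. This map is $G$-linear because $L/k_0$ is abelian. It kills $\phi(\varsigma^2)$ for $\varsigma\in E$, by Lemma~\ref{recip} with $Y=k$. Its image is generated by the inertia groups of the finite primes, so the fixed field of the image lies between the Hilbert class field of $k$ and the narrow one. For the second assertion, take $\rho$-parts and use $H_\rho=0$.
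\end{proof}

The following lemma lets us control all of $M$ from relations that are known only modulo $T^2M$.

\begin{lemma}\label{chain}
Let $M$ be a finite $\OO[T]$-module on which $T$ is nilpotent, and let $x_1,\dots,x_r\in M$ generate $M/TM$. Suppose that $p^{h_i}x_i\in TM$ for all $i$, and that for some $c\in\OO^\times$,
\[ Tx_1\equiv0,\qquad p^{h_i}x_i\equiv cTx_{i+1}\quad(1\le i<r)\pmod{T^2M}. \]
Then $p^{h_{j+1}}$ kills $M_j=T^jM/T^{j+1}M$ for every $j\ge0$. In particular $T^rM=0$ and $p^hM=0$.
\end{lemma}

\begin{proof}
We show by induction on $j\le r$ that $T^jx_i\in T^{j+1}M$ for all $i\le j$. This assertion implies that $M_j$ is generated by the $T^jx_i$ with $i>j$, and hence is killed by $p^{h_{j+1}}$.

The assertion is given for $j\le1$. Suppose it holds for some $j$ with $1\le j<r$. Then $M_{j+1}$, being a quotient of $M_j$, is killed by $p^{h_{j+1}}$ and so by $p^{h_j}$. Therefore
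\[ cT^{j+1}x_{j+1}\in p^{h_j}T^jx_j+T^{j+2}M\subseteq p^{h_j}T^{j+1}M+T^{j+2}M=T^{j+2}M .\]
For $i\le j$ we multiply the inductive hypothesis by $T$. This completes the induction. Finally, $M_r=0$ forces $T^rM=0$ by nilpotence, and $p^{h_1+\dots+h_r}$ then kills $M$.
\end{proof}

\section{The Existence of Special Units}

In this section we bound the order of $[\mc L]$ for every auxiliary field. By Lemma~\ref{gauss}, such a bound produces special units.

\begin{proposition}\label{exist}
Let $\varsigma\in E$, and let $\theta\in\Z[G]$ lift $\phi(\varsigma)$.
\begin{enumerate}[\upshape (i)]
\item We have $D\theta[\mc L]=0$ for an integer $D\ge1$ depending only on $k/k_0$.
\item Let $p\nmid2|G|$, $\rho\ne1$ and $M=(\Cl_L)_\rho$. Then
\[ p^h\theta[\mc L]_\rho=0\qquad\text{and}\qquad p^{h_1+\dots+h_j}\theta[\mc L]_\rho\in T^jM\quad(j\ge1). \]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For a complex character $\chi$ of $G$, put $X_\chi=X\otimes_{\Z[G]}\Z[\chi]$. The order ideal of a finite $\Z[\chi]$-module is the product of the primes given by its composition factors. It annihilates the module and contains its cardinality.

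Let $h^+$ be the narrow class number of $k$. By Lemma~\ref{genus}, the order ideal of $\mc G_\chi$ contains $2h^+\chi(\theta)$. By \eqref{genusseq}, the kernel of $(\Cl_L/T\Cl_L)_\chi\to\mc G_\chi$ is a quotient of
\[ \Tor_1^{\Z[G]}(\Z/m,\Z[\chi])=H_1(G,\Z[\chi]/m). \]
This group is killed by $|G|$ and has at most $|G|^2$ generators. So the order ideal of the cokernel of $T$ on $(\Cl_L)_\chi$ contains $D_0\chi(\theta)$, where $D_0=2h^+|G|^{|G|^2}$. The kernel of $T$ has the same order ideal, and it contains the image of $[\mc L]$.

Hence $x=D_0\theta[\mc L]$ vanishes in every $(\Cl_L)_\chi$. This implies $(|G|e)x=0$ for every primitive idempotent $e$ of $\Q[G]$. Summing over $e$ gives $|G|x=0$.

(ii) Let $v$ be the length of $\OO/(m,e_\rho\theta)$, so that $p^v$ divides $e_\rho\theta$. By Lemma~\ref{genus}, $M/TM$ is an extension of $\Cl_\rho$ by a module of length at most $v$. The module $M^H$ has the same length as $M/TM$, so it is killed by $p^{h+v}$. This proves the first claim.

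A submodule of $\Cl_\rho$ with $j$ generators has length at most $h_1+\dots+h_j$. So a submodule of $M/TM$ with $j$ generators has length at most $v+h_1+\dots+h_j$. Put $X_i=\OO[\mc L]_\rho\cap T^iM$, and choose $y_i\in M$ such that $T^iy_i$ generates the cyclic module $X_i$. Let $Z_i$ be the span of $y_0,\dots,y_{i-1}$ in $M/TM$. Since $T$ kills $X_0$, the map
\[ T^i:M/TM\to T^iM/T^{i+1}M \]
kills $Z_i$ and carries $Z_{i+1}$ onto $X_i/X_{i+1}$. Thus the length of $X_0/X_j$ is at most that of $Z_j$, and the second claim follows.
\end{proof}

\begin{corollary}\label{lower}
The groups $\mc S(\mf a)$ and $\mc F^j$ have finite index in $E$. If $p\nmid2|G|$ and $\rho\ne1$, then
\[ p^{\max(h,t)}E_\rho\subseteq\mc S(\mf a)_\rho\qquad\text{and}\qquad p^{h_1+\dots+h_j}E_\rho\subseteq\mc F^j_\rho .\]
\end{corollary}

\begin{proof}
Let $\mc S_L$ be the group of units that are $\mf a$-special at $L$. By Lemma~\ref{gauss} and Proposition~\ref{exist}(i), every $\mc S_L$ contains $E^{D|\Cl(\mf a)|}$. So $\bigcap_L\mc S_L$ has finite index in $E$, and it equals the intersection of finitely many $\mc S_L$. Its $\rho$-part is then the intersection of their $\rho$-parts. Each of these contains $p^{\max(h,t)}E_\rho$ by Proposition~\ref{exist}(ii). The same argument applies to $\mc F^j$.
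\end{proof}

\section{The Order of a Ramified Prime}

We now prove Theorem~\ref{key}. In this section $p\nmid w_k|G|$ and $\rho\ne1$. In particular $p$ is odd and $\mu_p\not\subset k$.

\subsection{Prescribing Power Residue Symbols}

For a $G$-module $X$, the homomorphisms $f:X\to\Z/p^n$ correspond bijectively to the $G$-module maps $\tilde f:X\to(\Z/p^n)[G]$, by
\[ \tilde f(x)=\sum_{\sigma\in G}f(\sigma^{-1}x)\,\sigma .\]
For example, $\ind_\lambda$ corresponds to $\phi$ when $m=p^n$. We extend all such maps $\Z_p$-linearly to $X\otimes\Z_p$.

\begin{lemma}\label{cheb}
Let $k\subseteq K\subseteq B$ be finite Galois extensions of $k_0$ such that $\Gal(B/k)$ is an abelian $p$-group equal to its $\rho$-part. Let $b\in\Gal(B/K)$. Let $\Sigma$ be a finite set of primes of $k_0$ that generates the class group of $k_0$, and let $U$ be the group of $\Sigma$-units of $K$. Let $f:U\to\Z/p^n$ be a homomorphism that vanishes on $U\cap k_0$.

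Then for a set of primes $\mf l\notin\Sigma$ of positive density, there are an auxiliary field $L=kF$ with $m=p^n$, a generator $\tau$, and a prime $\mf L$ of $K$ above $\mf l$ such that:
\begin{enumerate}[\upshape (i)]
\item $\mf l$ splits completely in $K$, and the Frobenius of $\mf L$ in $B/K$ is $b$;
\item every prime in $\Sigma$ splits completely in $F$;
\item $\ind_{\mf L}=f$ on $U$.
\end{enumerate}
Moreover, the map $k^\times/k^{\times p^n}\to K^\times/K^{\times p^n}$ is injective.
\end{lemma}

\begin{proof}
Put $\mu=\mu_{p^n}$. The group $\Gal(B(\mu)/K)$ is abelian. As $\mu_p\not\subset K$, one of its elements acts on $\mu$ by a scalar that is not $1$ modulo $p$. So its first cohomology with values in $\mu$ vanishes, and $K^\times/K^{\times p^n}$ injects into $B(\mu)^\times/B(\mu)^{\times p^n}$. The same holds with $k$ in place of $K$, which gives the last assertion. By Kummer theory, the field $B_1=B(\mu,U^{1/p^n})$ satisfies
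\[ \Gal(B_1/B(\mu))=\Hom(U,\mu). \]

The group $G$ acts trivially on $\Gal(k(\mu)/k)$, so $B\cap k(\mu)=k$. Fix a generator $\zeta$ of $\mu$. There is then a $\gamma\in\Gal(B_1/K(\mu))$ that restricts to $b$ on $B$ and multiplies $x^{1/p^n}$ by $\zeta^{f(x)}$ for every $x\in U$. The field $B_1$ is Galois over $k_0$. By Chebotarev's theorem, the primes $\mf l\notin\Sigma$ that are unramified in $B_1$, prime to $p$, and lie below a prime with Frobenius $\gamma$ have positive density. Let $\mf L$ be the restriction of that prime to $K$. Then (i) holds, $N\mf l\equiv1\pmod{p^n}$, and $x^{(N\mf l-1)/p^n}\equiv\zeta^{f(x)}$ for $x\in U$.

The id\`ele class group of $k_0$ is the quotient of the group of $\Sigma$-id\`eles by $U\cap k_0$. The projection of the $\Sigma$-id\`eles onto $\mathbb F_{\mf l}^\times/\mathbb F_{\mf l}^{\times p^n}$ kills $U\cap k_0$. It therefore defines a cyclic extension $F/k_0$ of degree $p^n$ that is totally ramified at $\mf l$, unramified elsewhere, and split at $\Sigma$. Choosing $\tau$ so that $\xi$ is the residue of $\zeta$ gives (iii).
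\end{proof}

\subsection{The Choice of the Auxiliary Field}

For the rest of the section, suppose that $E_\rho$ has rank one, with generator $z_0$, and let $n\ge\max(2h,1)$. Write
\[ A=\Cl_\rho=\OO a_1\oplus\dots\oplus\OO a_r,\qquad \OO a_i\simeq\OO/p^{h_i}, \]
and put $a_1=0$ if $r=0$. Let $B/k$ be the unramified extension with group $A$, and let $K\subseteq B$ be the fixed field of $\OO a_1$. For $a\in A$, write $g_a$ for the corresponding automorphism of $K$. By the Schur--Zassenhaus theorem we may regard $G$ as a complement to $\Gal(K/k)$ in $\Gal(K/k_0)$. Then $\sigma g_a\sigma^{-1}=g_{\sigma a}$ for $\sigma\in G$. Put $N_G=\sum_{\sigma\in G}\sigma$.

Choose primes $\mf q_1,\dots,\mf q_r$ of $k$ with $[\mf q_i]_\rho=a_i$, lying above distinct primes of $k_0$ that split completely in $k$. Choose $z_i\in(k^\times)_\rho$ with
\[ \dv z_i=p^{h_i}e_\rho\mf q_i\qquad(1\le i\le r). \]
Then $z_0,\dots,z_r$ is an $\OO$-basis for the elements of $(k^\times)_\rho$ whose divisors are supported on the conjugates of the $\mf q_i$.

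Let $Y/k$ be a cyclic subextension of $K/k$. It is unramified everywhere, so by Hasse's norm theorem an element of $k^\times$ is a norm from $Y$ as soon as its divisor is. By flatness this remains true after tensoring with $\Z_p$. The residue degree of each $\sigma\mf q_i$ in $Y$ divides $p^{h_i}$. We may therefore choose
\[ w_{i,Y}\in Y^\times\otimes\Z_p\qquad\text{with}\qquad N_{Y/k}\,w_{i,Y}=z_i\qquad(1\le i\le r). \]

Let $\Sigma$ be a finite set of primes of $k_0$ that generates its class group and contains the primes below the $\mf q_i$ and below the supports of all the $w_{i,Y}$. Let $U$ and $V$ be the groups of $\Sigma$-units of $K$ and $k$. The elements $z_0,\dots,z_r$ span a direct summand of the free $\OO$-module $V_\rho$. So there are homomorphisms $f_0,\dots,f_r:V\to\Z/p^n$ with
\[ \tilde f_j(z_i)=\delta_{ij}e_\rho\qquad(0\le i,j\le r). \]
The last assertion of Lemma~\ref{cheb} shows that $V/V^{p^n}$ injects into $U/U^{p^n}$. We may thus extend each $f_j$ to $U$. On $U\otimes\Z_p$, written additively, define
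\begin{equation}\label{f}
f(x)=f_0(e_\rho x)+\frac1{|G|}\sum_{j=1}^{r-1}f_j\big((g_{a_{j+1}}-1)N_Gx\big).
\end{equation}
The sum over $j$ vanishes for $x\in V\otimes\Z_p$. Hence $f$ vanishes on $U\cap k_0$, and $\tilde f(z_i)=\delta_{i0}e_\rho$. The purpose of that sum is the following identity.

\begin{lemma}\label{symbol}
Let $y:A\to\Q/\Z$ be a character trivial on $\OO a_1$, and let $Y\subseteq K$ be the fixed field of its kernel. For $1\le i<r$ and $w=w_{i,Y}$,
\[ \sum_{a\in A/\ker y}f(N_G\,g_{-a}w)\,y(a)=y(a_{i+1}). \]
\end{lemma}

\begin{proof}
As $e_\rho N_G=0$ and $N_G^2=|G|N_G$, the left side equals
\[ \sum_{j=1}^{r-1}\sum_{\sigma\in G}\sum_{a}f_j\big((g_{a_{j+1}}-1)\sigma g_{-a}w\big)\,y(a). \]
Fix $j$ and $\sigma$, and put $b=\sigma^{-1}a_{j+1}$. Then $g_{a_{j+1}}\sigma g_{-a}=\sigma g_{b-a}$. Replacing $a$ by $a+b$ in the terms containing this factor, we find that the inner sum is
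\[ \sum_af_j(\sigma g_{-a}w)\big(y(a+b)-y(a)\big)=f_j(\sigma z_i)\,y(\sigma^{-1}a_{j+1}). \]
Summing over $\sigma$ gives $y(\tilde f_j(z_i)a_{j+1})=\delta_{ij}\,y(a_{j+1})$.
\end{proof}

Apply Lemma~\ref{cheb} to the map \eqref{f} with $b=a_1$. Let $\lambda$ be the prime of $k$ below $\mf L$, and put $M=(\Cl_L)_\rho$. Then
\begin{equation}\label{choice}
[\lambda]_\rho=a_1,\qquad\phi(z_0)=e_\rho,\qquad\phi(z_i)=0\quad(1\le i\le r).
\end{equation}
By Lemma~\ref{genus}, the norm induces an isomorphism
\begin{equation}\label{coinv}
M/TM\simeq A .
\end{equation}

\subsection{The Module $M/T^2M$}

For every prime $\mf q$ of $k$ above $\Sigma$, choose a prime of $L$ above it, and let $\iota(\mf q)\in M$ be the $\rho$-part of its class. Extend $\iota$ to divisors $\Z_p$-linearly, and put $x_i=\iota(e_\rho\mf q_i)$. These primes split completely in $L/k$, so $x_i$ has norm $a_i$. By \eqref{coinv}, the $x_i$ generate $M/TM$, and $p^{h_i}x_i\in TM$.

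\begin{proposition}\label{relations}
Suppose $r\geq1$. With $u$ as in Lemma~\ref{recip}, we have
\[ Tx_1\equiv0,\qquad p^{h_i}x_i\equiv-uTx_{i+1}\quad(1\le i<r)\pmod{T^2M}. \]
\end{proposition}

\begin{proof}
The classes $x_1$ and $[\mc L]_\rho$ have the same norm, so they agree modulo $TM$. As $T[\mc L]=0$, the first congruence follows.

Put $W=M/T^2M$, and let $\Omega/L$ be the unramified abelian extension with group $W$. It is Galois over $k$ and contains $B$. The restriction map $W\to\Gal(B/k)=A$ is the norm. Both sides of the second congruence lie in $TW$. It therefore suffices to compare their values under an arbitrary character $\chi:TW\to\Q/\Z$.

Define a character $y$ of $A$ by $y(N_{L/k}x)=\chi(Tx)$ for $x\in W$. This is well defined by \eqref{coinv}, and it is trivial on $\OO a_1$ by the first congruence. Let $Y\subseteq K$ be the fixed field of $\ker y$, and let $W_y\supseteq TW$ be the inverse image of $\ker y$ in $W$. For any prime $\mf P$ of $\Omega$ above $\mf l$, we have
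\[ \Gal(\Omega/Y)=W_y\rtimes\langle\tau_{\mf P}\rangle .\]
The commutator subgroup of this group is $TW_y$, on which $\chi$ vanishes. So we may extend $\chi$ to a character of $\Gal(\Omega/Y)$.

We apply Lemma~\ref{recip} to $\chi$ and $w=w_{i,Y}$. Since $\chi$ has odd $p$-power order, positivity plays no role, and the formula extends $\Z_p$-linearly.

\emph{The left side.} Let $\mf Q$ be a prime of $Y$ above $\Sigma$, lying over the prime $\mf q$ of $k$ with residue degree $d$. As $\mf q$ splits in $L$, a Frobenius of $\mf q$ in $\Omega/k$ has the form $\tau^e\iota(\mf q)\in W$. So $\Fr_{\mf Q}=\tau^e(d\,\iota(\mf q))$ for some $e$. Since $d\,\iota(\mf q)\in W_y$, we get $\chi(\Fr_{\mf Q})=\chi(\iota(N_{Y/k}\mf Q))$. The left side is therefore
\[ \chi(\iota(\dv z_i))=\chi(p^{h_i}x_i). \]

\emph{The right side.} The primes of $Y$ above $\mf l$ are the restrictions of the primes $g_a\sigma\mf L$, where $a\in A/\ker y$ and $\sigma\in G$, and each occurs once. Fix a prime $\mf P_\sigma$ of $\Omega$ above $\sigma\mf L$. If $x\in W$ has norm $a$, then $x\mf P_\sigma$ lies above $g_a\sigma\mf L$. In $\Gal(\Omega/k)$ we have
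\[ \tau_{x\mf P_\sigma}=x\,\tau_{\mf P_\sigma}\,x^{-1}=(-Tx)\cdot\tau_{\mf P_\sigma}. \]
Hence $\chi(\tau_{x\mf P_\sigma})=\chi(\tau_{\mf P_\sigma})-y(a)$, and the right side is
\[ u\sum_{\sigma\in G}\ \sum_{a\in A/\ker y}f(\sigma^{-1}g_{-a}w)\big(\chi(\tau_{\mf P_\sigma})-y(a)\big). \]
The coefficient of $\chi(\tau_{\mf P_\sigma})$ is $uf(\sigma^{-1}z_i)$, which vanishes because $\tilde f(z_i)=0$. By Lemma~\ref{symbol}, what remains is $-u\,y(a_{i+1})=\chi(-uTx_{i+1})$.
\end{proof}

\subsection{Proof of Theorem \ref{key}}

As $H$ is a $p$-group, $T$ is nilpotent on $M$. If $r=0$, then \eqref{coinv} gives $M=0$ and we are done. Otherwise Proposition~\ref{relations} and Lemma~\ref{chain} give $T^rM=p^hM=0$. On $M$ we have
\[ \jmath\circ N_{L/k}=\sum_{e=0}^{p^n-1}\tau^e=\sum_{i=1}^{p^n}\binom{p^n}{i}T^{i-1}. \]
For $i\le r$, the binomial coefficient has $p$-adic valuation $n-\ord_p(i)\ge n-h\ge h$. So this operator vanishes. Since $N_{L/k}M=A$, we obtain $\jmath A=0$. Together with \eqref{coinv}, this proves (i).

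For (ii), we work with the $\rho$-parts of the groups of numbers and of divisors of $L$. Let the divisor $\mf A$ represent a class in $M^H$, and write $T\mf A=\dv\beta$. Then $N_{L/k}\beta\in E_\rho$. Also $\beta$ is prime to $\mf l$, and $H$ acts trivially on the residue fields above $\mf l$, so $\phi(N_{L/k}\beta)=0$. By \eqref{choice}, $\phi$ induces an isomorphism
\begin{equation}\label{phi}
E_\rho/p^nE_\rho\simeq\OO/p^n .
\end{equation}
Hence $N_{L/k}\beta=p^n\eta=N_{L/k}\eta$ for some $\eta\in E_\rho$. By Hilbert's Theorem 90, $\beta-\eta=T\gamma$ for some $\gamma\in(L^\times)_\rho$. The divisor $\mf A-\dv\gamma$ is then fixed by $H$. It follows that
\[ M^H=\OO[\mc L]_\rho+\jmath A=\OO[\mc L]_\rho .\]
Finally, $M^H$ has the same length as $M/TM$, namely $h$. This proves Theorem~\ref{key}.

\begin{corollary}\label{steps}
For these fields $L$, and for $c\in\OO$ and $j\ge1$, we have $c[\mc L]_\rho\in T^jM$ if and only if $p^{h_1+\dots+h_j}$ divides $c$.
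\end{corollary}

\begin{proof}
Put $X_i=M^H\cap T^iM$. Then $X_i/X_{i+1}$ is a cyclic submodule of $T^iM/T^{i+1}M$. By Lemma~\ref{chain}, its length is at most $h_{i+1}$. These lengths add up to $h$, so each inequality is an equality.
\end{proof}

\section{Special Units and the Gras Conjecture}

We can now prove the remaining theorems of the introduction. The groups $\mc S(\mf a)$ and $\mc F^j$ are finitely generated. So for each of them, one finite set of primes $\mf l$ contains the exceptions for all its elements. We always choose $\mf l$ outside that set.

\begin{proof}[Proof of Theorem \ref{general}]
The finiteness of the index and the first inclusion are in Corollary~\ref{lower}. Let $x\in\mc S(\mf a)_\rho$ be non-zero, and write $x=p^cz$ with $z\in E_\rho\setminus pE_\rho$.

We first show that $c\ge t$, by the argument of \cite{Rubin,All}. Apply Lemma~\ref{cheb} with $n>t$ and $K=k$. Take $B$ to be the class field of $\Cl(\mf a)_\rho$, and take $b$ of order $p^t$. As $z$ spans a direct summand of $U_\rho$, we may take $f$ factoring through $U_\rho$ with $\tilde f(z)=e_\rho$. Lemma~\ref{gauss}(i) then gives $p^cb\in p^n\Cl(\mf a)_\rho=0$. So $c\ge t$.

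Now suppose that $E_\rho$ has rank one, and let $L$ be a field constructed for Theorem~\ref{key}. By \eqref{phi} and Lemma~\ref{gauss}(i), we have $p^c[\mc L]_\rho\in\jmath\Cl_\rho=0$. Theorem~\ref{key}(ii) gives $c\ge h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Here $w_k=2$. Both $E_\rho$ and $\Cl_\rho$ vanish for $\rho=1$, and $E_\rho$ has rank one for every other $\rho$. Theorem~\ref{general} with $\mf a=1$ therefore gives
\[ |(E/\mc S)_\rho|=|\Cl_\rho|\qquad\text{for every }\rho. \]
Cyclotomic units are special, that is, $C\subseteq\mc S$ (see \cite[Theorem 4.5]{All} with $d=1$). By Sinnott's index formula \cite[Theorem 4.1]{Sinnott}, the groups $E/C$ and $\Cl$ have $p$-parts of the same order when $p\nmid2[k:\Q]$. So $[\mc S:C]$ is prime to $p$.
\end{proof}

The argument uses only Sinnott's formula for the total index, and it recovers the equality in \eqref{range} for each $\rho$.

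\begin{proof}[Proof of Theorem \ref{filtration}]
One inclusion is in Corollary~\ref{lower}. For the other, let $p^cz_0\in\mc F^j_\rho$ with $j\ge1$, and let $L$ be a field constructed for Theorem~\ref{key}. Lemma~\ref{gauss}(ii) and capitulation give $p^c[\mc L]_\rho\in T^jM$. By Corollary~\ref{steps}, $c\ge h_1+\dots+h_j$.

It follows that $(\mc F^{j-1}/\mc F^j)_\rho\simeq\OO/p^{h_j}$, and that $\mc F^j_\rho=\mc S_\rho$ for $j\ge r$. For a real abelian field, we sum over $\rho$ and apply Theorem~\ref{main}.
\end{proof}

\begin{remark}\label{compare}
Taking norms shows that a unit that is $\mf a$-special at $L$ is $\mf a$-special at every field between $k$ and $L$. Over $\Q$ it is therefore enough to test $L=k(\zeta_\ell)$, as All does. He also requires $\alpha$ to be one explicit solution of $\alpha^{1-\tau}=\epsilon$, where we allow any solution. His $\mf a$-special units thus lie in $\mc S(\mf a)$, and the two notions coincide for $\mf a=1$.

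Rubin works with the ray class field of $k_0$ modulo $\mf l$. For real abelian fields, his group and $\mc S$ differ by a power of $2$ in index. Over any base, his units are special at the auxiliary fields of odd degree attached to almost all split primes of degree one. So our upper bounds for $\mc S_\rho$ apply to them.
\end{remark}

\begin{remark}
In rank one, Theorem~\ref{general} describes all the annihilators that real Gauss sums can give in this way. As $\psi$ runs over the $G$-module maps $E\to\Z_p[G]$, the elements of $\psi(\mc S(\mf a))$ generate an ideal whose $\rho$-part is
\[ \Fitt_{\OO}(\Cl_\rho)\cap\Ann_{\OO}(\Cl(\mf a)_\rho). \]
In particular, the annihilators of Thaine, Rubin and All lie in the Fitting ideal of $\Cl_\rho$ for every special unit.
\end{remark}

\begin{remark}
The rank condition is needed for the injectivity in \eqref{phi}. In higher rank, Theorem~\ref{general} determines $\mc S(\mf a)_\rho$ when $t\ge h$, for example when $\Cl_\rho$ is cyclic. We do not know whether $\mc S_\rho=p^hE_\rho$ holds in every rank.
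\end{remark}

\begin{thebibliography}{99}

\bibitem{All} T. All, \emph{Gauss sums, Stickelberger's theorem and the Gras conjecture for ray class groups}, Acta Arith. 178 (2017), 273--299.

\bibitem{BBDS} D. Bullach, D. Burns, A. Daoud and S. Seo, \emph{Dirichlet $L$-series at $s=0$ and the scarcity of Euler systems}, arXiv:2111.14689.

\bibitem{Gras77} G. Gras, \emph{Classes d'id\'eaux des corps ab\'eliens et nombres de Bernoulli g\'en\'eralis\'es}, Ann. Inst. Fourier 27 (1977), 1--66.

\bibitem{Gras22} G. Gras, \emph{The Chevalley--Herbrand formula and the real abelian Main Conjecture}, arXiv:2207.13911.

\bibitem{Greenberg} R. Greenberg, \emph{On $p$-adic $L$-functions and cyclotomic fields II}, Nagoya Math. J. 67 (1977), 139--158.

\bibitem{Kolyvagin} V. A. Kolyvagin, \emph{Euler systems}, in: The Grothendieck Festschrift II, Progr. Math. 87, Birkh\"auser, 1990, 435--483.

\bibitem{MW} B. Mazur and A. Wiles, \emph{Class fields of abelian extensions of $\Q$}, Invent. Math. 76 (1984), 179--330.

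\bibitem{Redei} L. R\'edei, \emph{Ein neues zahlentheoretisches Symbol mit Anwendungen auf die Theorie der quadratischen Zahlk\"orper I}, J. Reine Angew. Math. 180 (1939), 1--43.

\bibitem{Rubin} K. Rubin, \emph{Global units and ideal class groups}, Invent. Math. 89 (1987), 511--526.

\bibitem{Seo1} S. Seo, \emph{Truncated Euler systems}, J. Reine Angew. Math. 614 (2008), 53--71.

\bibitem{Seo2} S. Seo, \emph{Truncated Euler systems over imaginary quadratic fields}, Nagoya Math. J. 195 (2009), 97--111.

\bibitem{Sinnott} W. Sinnott, \emph{On the Stickelberger ideal and the circular units of an abelian field}, Invent. Math. 62 (1980), 181--234.

\bibitem{Thaine} F. Thaine, \emph{On the ideal class groups of real abelian number fields}, Ann. of Math. 128 (1988), 1--18.

\end{thebibliography}

\end{document}
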